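\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Id}{\mathrm{Id}}

\title{A short proof of the reducibility test for $n$-ary quasigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-ary quasigroup is an operation $\Sigma^n\to\Sigma$ that is bijective in each argument. It is reducible if it is a repetition-free composition of two quasigroups of smaller arity, and its retracts arise from fixing variables in the equation $x_0=f(x_1,\ldots,x_n)$. Krotov and Potapov proved that an irreducible $n$-ary quasigroup, $n\ge4$, has an irreducible retract of arity $n-1$ or $n-2$, and one of arity $n-1$ if $|\Sigma|$ is prime.

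We give a short self-contained proof of both statements. It rests on the observation that a decomposition along a given partition of the variables can be checked on ternary retracts.
\end{abstract}

This paper gives a new proof of the theorem of Krotov and Potapov \cite{KP} on irreducible retracts of $n$-ary quasigroups. In Section~\ref{s:main} the theorem is derived from three lemmas, which are proved in Sections~\ref{s:small}--\ref{s:five}.

The original proof depends on the main theorem of \cite{K-red} and on a reconstruction theorem from \cite{KPS}. Here no earlier result on quasigroups is assumed, and infinite orders are included. We treat a quasigroup as an array of permutations. A decomposition is then a factorization of the array, and it can be verified four coordinates at a time.

\section{Definitions}\label{s:def}

Throughout, $\Sigma$ is a set with a distinguished element $0$; its cardinality is called the \emph{order}.

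\begin{definition}
An \emph{$n$-ary quasigroup} is a map $f:\Sigma^n\to\Sigma$ that is bijective in each argument when the others are fixed. A \emph{code} on a finite set $V$ of coordinates is a set $M\subseteq\Sigma^V$ such that any values of any $|V|-1$ coordinates extend to exactly one word of $M$. Its \emph{length} is $|V|$. Codes are \emph{isotopic} if they differ only by a permutation of $\Sigma$ in each coordinate.
\end{definition}

Thus the codes of length $n+1$ are the graphs $x_0=f(x_1,\ldots,x_n)$ of $n$-ary quasigroups. We write sets of coordinates by juxtaposition: $ab=\{a,b\}$, $Av=A\cup\{v\}$, $AB=A\cup B$. Also, $A-a=A\setminus\{a\}$.

\begin{definition}
For $U\subseteq V$ and $z\in\Sigma^V$, the \emph{$U$-retract of $M$ at $z$} is the code on $U$ obtained by substituting $x_v=z_v$ for all $v\notin U$. We allow $U=V$. If only one coordinate is fixed, we speak of \emph{the retract $x_v=s$}. The $m$-ary retracts of a quasigroup correspond to the retracts of length $m+1$ of its graph.
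\end{definition}

\begin{definition}
A \emph{split} $A|B$ of $M$ is a partition of $V$ into two nonempty \emph{sides} such that $M$ is defined by an equation $g(x_A)=h(x_B)$, where $g$ and $h$ are quasigroups. It is \emph{proper} if $|A|,|B|\ge2$. A two-element side of a proper split is a \emph{twin pair}. A code is \emph{reducible} if it has a proper split, and \emph{irreducible} otherwise.
\end{definition}

It is enough to require that $g$ and $h$ map onto $\Sigma$: the unique solvability of the equation in each variable then makes them quasigroups. Solving the equation for $x_0$ shows that the graph of $f$ is reducible exactly when $f$ is (permutably) reducible in the sense of \cite{KP}, that is, a repetition-free composition of two quasigroups of smaller arity. Isotopic codes have the same splits.

\begin{definition}
Let two coordinates $a$ and $b$ of a code be chosen. When the remaining coordinates take the values $w$, the code defines a permutation $x_a\mapsto x_b$ of $\Sigma$, denoted by $\pi(w)$. A \emph{line} is a set of words $w$ in which one coordinate runs over $\Sigma$ and the others are constant.
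\end{definition}

For any $x_a$ and $x_b$, each line contains exactly one $w$ such that $\pi(w)$ sends $x_a$ to $x_b$. In particular, the values of $\pi$ on a line are distinct. Permutations are composed from right to left.

\section{Main results}\label{s:main}

\begin{lemma}\label{l:small}
A code of length $N\ge5$ is reducible if all its retracts of lengths $4$ and $5$ are reducible.
\end{lemma}

\begin{lemma}\label{l:grow}
Let a code $M$ of length $N$ have an irreducible retract of length $k$, where $4\le k\le N-2$, and let all its retracts of length $k+1$ be reducible. Suppose also that {\rm(a)} all its retracts of length $k+2$ are reducible, or {\rm(b)} the order is prime. Then $M$ is reducible.
\end{lemma}

\begin{lemma}\label{l:five}
A code of length $5$ and prime order is reducible if all its retracts of length $4$ are reducible.
\end{lemma}

\begin{theorem}[Krotov and Potapov \cite{KP}]\label{th}
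Every irreducible $n$-ary quasigroup with $n\ge4$ has an irreducible retract of arity $n-1$ or $n-2$. If its order is finite and prime, it has an irreducible retract of arity $n-1$.
\end{theorem}

\begin{proof}
The graph of the quasigroup has length $N=n+1\ge5$. Let $k$ be the largest length less than $N$ of an irreducible retract. Codes of length $3$ are irreducible, so $k\ge3$. If $k=3$, then $N=5$ by Lemma~\ref{l:small}; hence $k=N-2$, and the order is not prime by Lemma~\ref{l:five}. If $k\ge4$, then Lemma~\ref{l:grow} gives $k\ge N-2$ in general and $k=N-1$ for prime order.
\end{proof}

The second statement fails for even $n$ and orders divisible by $4$; see \cite{K-irr}.

The division into cases according to $k$ comes from \cite{K-red,KP4,KP}, where the lemmas appear in substance. (The version of Lemma~\ref{l:small} in \cite{KP} makes assumptions only on retracts that leave $x_0$ free; the theorem does not need this refinement.) Several ideas in our proofs are also borrowed. Steps (I) and (IIa) of Section~\ref{s:grow} condense Propositions 1--5 of \cite{K-red}, and formula \eqref{e:fact} below is essentially Lemma~3 there. Finishing with a test on four coordinates follows Krotov's proof of the analogous theorem for switching classes of graphs \cite{K-graph}, where the test is a parity condition. The way a $p$-cycle is obtained in Proposition~\ref{p:cycle}, and the use of counting in length $5$, go back to \cite[Sections 4 and 5]{KP}. In the theory of modular decomposition, Lemmas~\ref{l:small} and~\ref{l:grow}(a) are analogous to results of Seinsche \cite{S} and of Ehrenfeucht and Rozenberg \cite{ER}, respectively.

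There are three simplifications. First, a four-coordinate test holds for all quasigroups (Proposition~\ref{p:test}); it removes the inductive construction of a decomposition in \cite{K-red}. Second, a union rule for splits (Proposition~\ref{p:union}) reduces Lemma~\ref{l:small} to a short combinatorial argument. There is no need to separate associative from nonassociative operations, to build an auxiliary quasigroup, or to invoke \cite{KPS}. Third, two short arguments with sets of $p$ permutations replace the four subcases and the calculations in $Z_p$ of \cite[Section 5]{KP}.

\section{Proof of Lemma~\ref{l:small}}\label{s:small}

The first two propositions hold for every code $M$ and are also used in the later sections.

\begin{proposition}\label{p:basic}
{\rm(a)} A split $A|B$ of $M$ restricts to the split $(A\cap U)|(B\cap U)$ of every $U$-retract, provided $U$ meets both sides.

{\rm(b)} Let $uv$ be a twin pair of $M$. Then all the retracts $x_u=s$ and $x_v=s$, $s\in\Sigma$, are isotopic, once $u$ is identified with $v$. If $A|B$ is a split of some retract $x_v=s$ and $u\in A$, then it lifts to the split $Av|B$ of $M$.
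\end{proposition}

\begin{proof}
(a) Substitute the fixed values into $g(x_A)=h(x_B)$.

(b) Let $M$ be defined by $g(x_u,x_v)=h(w)$. Each of the retracts is isotopic to the code $y=h(w)$. To lift a split of this code, substitute $g(x_u,x_v)$ for $y$ in the equation of the split.
\end{proof}

\begin{proposition}[four-coordinate test]\label{p:test}
Let $V$ be partitioned into $A$ and $B$, and let $a\in A$, $b\in B$. Write $\pi=\pi(x,y)$, where $x\in\Sigma^{A-a}$ and $y\in\Sigma^{B-b}$. The following are equivalent:

{\rm(a)} $A|B$ is a split of $M$;

{\rm(b)} $\pi(x,y)\equiv\beta_y\alpha_x$ for some permutations $\alpha_x$ and $\beta_y$;

{\rm(c)} for all $u\in A-a$ and $v\in B-b$, every $aubv$-retract has the split $au|bv$.
\end{proposition}

\begin{proof}
Condition (b) says that $M$ is defined by $\alpha_x(x_a)=\beta_y^{-1}(x_b)$, so it is equivalent to (a). It implies the identity
\begin{equation}\label{e:rect}
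\pi(x,y)^{-1}\pi(x',y)=\pi(x,y')^{-1}\pi(x',y').
\end{equation}
Conversely, this identity gives
\begin{equation}\label{e:fact}
\pi(x,y)=\pi(\bar0,y)\,\pi(\bar0,\bar0)^{-1}\pi(x,\bar0),
\end{equation}
and hence (b). So (a) is equivalent to \eqref{e:rect}.

Applied to retracts, this equivalence shows that (c) is the special case of \eqref{e:rect} in which $x,x'$ differ in one coordinate and $y,y'$ differ in one coordinate. Changing $y$ one coordinate at a time extends this case to all $y,y'$. Multiplying the resulting equalities along a sequence of single changes from $x$ to $x'$ extends it to all $x,x'$.
\end{proof}

For the rest of this section, all retracts of $M$ of lengths $4$ and $5$ are assumed reducible. We write $X|_zY$ if $X|Y$ is a split of the $XY$-retract at $z$. By Proposition~\ref{p:basic}(a), this relation passes to nonempty subsets of $X$ and $Y$.

\begin{proposition}\label{p:five}
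For distinct coordinates $a,b,c,d,e$, if $ab|_zcd$ and $ab|_zce$, then $ab|_zcde$.
\end{proposition}

\begin{proof}
The $abcde$-retract at $z$ is reducible, so it has a twin pair. Fix one coordinate of this pair and lift a proper split of the resulting retract of length $4$. This gives a second twin pair, disjoint from the first. Hence some twin pair avoids $c$. If it is $ab$, we are done. Otherwise it contains $d$ or $e$, say $e$. Then $ab|_zcd$ lifts to $ab|_zcde$ or to $abe|_zcd$. In the latter case $cd$ is a twin pair, so $ab|_zce$ lifts to $ab|_zcde$.
\end{proof}

\begin{proposition}[union rule]\label{p:union}
If $X|_{\bar0}Y$, $X|_{\bar0}Y'$, and $Y\cap Y'\ne\emptyset$, then $X|_{\bar0}YY'$.
\end{proposition}

\begin{proof}
Passing to a retract at $\bar0$, we may assume that $V=XYY'$. Take $a\in X$ and $b\in Y\cap Y'$. Call a word $z$ \emph{good} if $au|_zbv$ for all $u\in X-a$ and $v\in YY'-b$. The word $\bar0$ is good. By Proposition~\ref{p:test}, it suffices to show that all words are good.

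Let $z$ be good, let $z'$ differ from $z$ only in a coordinate $e$, and consider $u$ and $v$ as above. If $e\in aubv$, the $aubv$-retracts at $z$ and $z'$ coincide. Otherwise Proposition~\ref{p:five} gives $aue|_zbv$ if $e\in X$, and $au|_zbve$ if $e\in YY'$; now substitute $x_e=z'_e$. In all cases $au|_{z'}bv$. So $z'$ is good, and therefore every word is.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:small}]
We use induction on $N$; for $N=5$ there is nothing to prove. Let $N\ge6$, and suppose that $M$ is irreducible. We abbreviate $|_{\bar0}$ to $|$, and we use the union rule and passage to subsets without further reference.

Take a coordinate $v$. By induction, $V-v$ has a partition with $A|B$, where $|A|\ge3$ and $|B|\ge2$. Since $M$ is irreducible, both $Av|B$ and $A|Bv$ fail.

(I) As $Av|B$ fails, so does $Av|bb'$ for some distinct $b,b'\in B$. Since $A|bb'$ holds,
\begin{equation}\label{e:no}
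av|bb'\quad\text{fails for every }a\in A.
\end{equation}
The $abb'v$-retracts are reducible, so $A$ is the union of the sets
$$C=\{a\in A:\ ab|b'v\},\qquad C'=\{a\in A:\ ab'|bv\}.$$
By symmetry, assume that $|C|\ge2$. We have $Cb|b'v$, hence $C|b'v$, and together with $C|B$ this gives $C|Bv$. Therefore $C\ne A$, the set $C'$ is nonempty, and $C'|Bv$ in the same way. The sets $C$ and $C'$ are disjoint, because $A|Bv$ fails.

(II) Let $a\in C$ and $a'\in C'$. The $aa'bb'v$-retract at $\bar0$ has a twin pair. Eight of the ten pairs are excluded:
\begin{itemize}
\item $bb'$, $av$, and $a'v$ contradict \eqref{e:no};
\item $ab'$ gives $a\in C'$, and $a'b$ gives $a'\in C$;
\item $aa'$, $bv$, and $b'v$ give $aa'|bv$ or $aa'|b'v$. With $aa'|B$ this yields $aa'|Bv$, and with $C|Bv$ and $C'|Bv$ it then yields $A|Bv$.
\end{itemize}
So the twin pair is $ab$ or $a'b'$, and in both cases $ab|a'b'$.

Taking unions over $a\in C$ and then over $a'\in C'$, we get $Cb|C'b'$, and hence $C|C'b'$. Together with $C|Bv$ this gives $C|C'Bv$. This is a proper split of $M$, a contradiction.
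\end{proof}

\section{Proof of Lemma~\ref{l:grow}}\label{s:grow}

The next two propositions are needed only for prime orders.

\begin{proposition}\label{p:count}
In a code of finite order $q$ and length at least $4$, the pair $ab$ is a twin pair if and only if $\pi$ takes only $q$ values. In that case $\pi$ takes all of them on every line.
\end{proposition}

\begin{proof}
On every line $\pi$ takes $q$ distinct values. If the code is defined by $g(x_a,x_b)=h(w)$, then $\pi(w)$ depends only on $h(w)$. Conversely, if there are only $q$ values, label them by the elements of $\Sigma$. Let $h(w)$ be the label of $\pi(w)$, and let $g(x_a,x_b)$ be the label of the unique value that sends $x_a$ to $x_b$. Then $g(x_a,x_b)=h(w)$ defines the code.
\end{proof}

Recall that a $p$-cycle on a set of $p$ elements commutes only with its own powers.

\begin{proposition}\label{p:cycle}
Let $a,b,u,v$ be distinct coordinates of a code $R$ of prime order $p$ and length at least $5$. Suppose that $au$ is a twin pair of every retract $x_v=t$, that $bv$ is a twin pair of every retract $x_u=s$, and that $au$ is not a twin pair of $R$. Write $\pi=\pi(s,t,z)$, where $s=x_u$ and $t=x_v$, and relabel the values of $x_b$ so that $\pi(0,0,\bar0)=\Id$. Then the permutations $\pi_z=\pi(0,0,z)$ form a group generated by a $p$-cycle.
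\end{proposition}

\begin{proof}
By Proposition~\ref{p:test}(b), there are permutations $\alpha_{st}$ and $\beta_{st}$, independent of $z$, such that
$$\pi(s,t,z)=\pi(0,t,z)\,\alpha_{st}=\beta_{st}\,\pi(s,0,z).$$
If $\alpha_{st}=\alpha_{s0}$ for all $s$ and $t$, the first expression makes $au$ a twin pair of $R$. So $\mu=\alpha_{st}\alpha_{s0}^{-1}\ne\Id$ for some $s$ and $t$. The two expressions give $\beta_{0t}\pi_z\alpha_{st}=\beta_{st}\pi_z\alpha_{s0}$. Hence $\pi_z\mu\pi_z^{-1}=\beta_{0t}^{-1}\beta_{st}$ is independent of $z$, and since $\pi_{\bar0}=\Id$, every $\pi_z$ commutes with $\mu$.

Any element of $\Sigma$ is sent to any other by some $\pi_z$, so all cycles of $\mu$ have the same length. As $p$ is prime, $\mu$ is a $p$-cycle. The $\pi_z$ are therefore powers of $\mu$, and all $p$ powers occur as $z$ runs over a line.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:grow}]
Call a set $U$ of $k$ coordinates \emph{rigid} if some $U$-retract is irreducible.

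(I) \emph{If $U$ is rigid, then all $U$-retracts are irreducible. Moreover, for every $v\notin U$ there is $a\in U$ such that $Uv-a$ is rigid and $av$ is a twin pair of every $Uv$-retract.}

Take an irreducible $U$-retract and free the coordinate $v$. The resulting $Uv$-retract has a proper split whose restriction to $U$ is not proper. So one of its sides is $av$ for some $a\in U$. By Proposition~\ref{p:basic}(b), the set $Uv-a$ is rigid, and the $U$-retract stays irreducible when the value of $x_v$ is changed. Changing the fixed values one at a time proves the first assertion.

It follows that every $Uv$-retract has a twin pair $a'v$ with $a'\in U$. If $a'\ne a$, then fixing $x_a$ gives a reducible retract on the rigid set $Uv-a$, since $k\ge4$. This contradicts the first assertion, and (I) is proved.

Fix a rigid set $K$. For $v\notin K$, let $j(v)\in K$ be the coordinate given by (I).

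(II) \emph{Let $u,v\notin K$, $a=j(u)$, $b=j(v)$, and $a\ne b$. Then $au$ is a twin pair of every $Kuv$-retract $R$.}

(IIa) Under assumption (a), $R$ has a proper split. Since $K$ is rigid, any proper split of $R$ has a side $X$ with $|X\cap K|\le1$. If $u\in X$, then $X\cap K\subseteq\{a\}$, because $Ku-a$ is rigid. Likewise, if $v\in X$, then $X\cap K\subseteq\{b\}$. Hence $X$ is $au$, $bv$, or $uv$. In the last two cases, lift the split $au|(K-a)$ from the retract $x_v=0$ of $R$. For $X=uv$ we would get the side $auv$, which has just been excluded. For $X=bv$ we get the side $au$, as required.

(IIb) Under assumption (b), suppose that $au$ is not a twin pair of $R$. By (I), Proposition~\ref{p:cycle} applies to $R$, so $\pi$ takes only $p$ values when $x_u=x_v=0$. By Proposition~\ref{p:count}, $ab$ is then a twin pair of a $K$-retract, contrary to (I).

(III) Choose $a$ in the image of $j$ and $b\in K-a$. Put $A=\{a\}\cup j^{-1}(a)$ and $B=V\setminus A$; both sets have at least two elements. Let $u\in A-a$ and $v\in B-b$. Then $au$ is a twin pair of every $Kuv$-retract, by (I) if $v\in K$ and by (II) otherwise. Hence every $aubv$-retract has the split $au|bv$. By Proposition~\ref{p:test}, $A|B$ is a split of $M$.
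\end{proof}

\section{Proof of Lemma~\ref{l:five}}\label{s:five}

Suppose that $M$ is an irreducible code of length $5$ and prime order $p$ whose retracts of length $4$ are all reducible. For a coordinate $v$, each of the $p$ retracts $x_v=\mathrm{const}$ has at least one of the three possible proper splits. Choose a split that occurs most often, and say that its two sides are \emph{marked by $v$}. If $p>3$, the chosen split occurs at least twice.

Whenever the coordinates are named $a,b,c,d,e$, we write $\pi=\pi(s,t,z)$ with $s=x_c$, $t=x_d$, $z=x_e$.

(I) \emph{A pair $ab$ marked by $e$ is not a twin pair of any retract $x_d=\mathrm{const}$, where $d\notin abe$.}

Assume the contrary. After relabeling values, $ab$ is a twin pair of the retracts $x_d=0$ and $x_e=0$ and, if $p>3$, of a further retract $x_e=1$. The first of these shares a line with each of the others. So, by Proposition~\ref{p:count}, $\pi$ has the same set $S$ of $p$ values on all of them.

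Since $ab$ is not a twin pair of $M$, some retract $x_c=s$ has a value of $\pi$ outside $S$. It also has all the values in $S$, on its line $t=0$, so it does not have the split $ab|de$. Interchanging $a$ and $b$ if necessary, which inverts all the permutations, we may assume that it has the split $ae|bd$. For this $s$, then, $\pi(s,t,z)=\beta_t\alpha_z$.

We claim that $S$ is a coset of a group. If $p>3$, then
$$S=\{\beta_t\alpha_0:t\in\Sigma\}=\{\beta_t\alpha_1:t\in\Sigma\},$$
so $S\gamma=S$ for $\gamma=\alpha_0^{-1}\alpha_1\ne\Id$. Thus $S$ is a union of left cosets of $\langle\gamma\rangle$, and it is a single coset because $|S|$ is prime. If $p\le3$, then $\Id$ and the permutations without fixed points form a group of order $p$. This group contains $\sigma^{-1}\tau$ for all $\sigma,\tau\in S$, so the claim holds again.

Consequently, for all $t$ and $z$,
$$\pi(s,t,z)=\pi(s,t,0)\,\pi(s,0,0)^{-1}\pi(s,0,z)\in SS^{-1}S=S.$$
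This contradicts the choice of $s$ and proves (I).

(II) By (I), no pair is marked twice, so the five coordinates mark all ten pairs. In particular, a twin pair of a retract $x_v=\mathrm{const}$ is marked, and by (I) it is marked by $v$. Hence the split chosen for $v$ holds in all $p$ retracts $x_v=\mathrm{const}$.

Let the split chosen for $e$ be $ab|cd$. The one for $d$ does not have the side $ab$; after interchanging $a$ and $b$ if necessary, it is $ac|be$. The one for $c$ has neither $ab$ nor $be$ as a side, so it is $ae|bd$. Thus Proposition~\ref{p:cycle} applies with $u=c$ and $v=d$. With the normalization $\pi(0,0,0)=\Id$, the permutations $\pi_z=\pi(0,0,z)$ form a group $G$ generated by a $p$-cycle.

By \eqref{e:fact}, the splits $ac|be$ and $ae|bd$ give
$$\pi(s,0,z)=\pi_z\,\pi(s,0,0),\qquad \pi(0,t,z)=\pi(0,t,0)\,\pi_z.$$
Let $S_z$ be the set of values of $\pi$ on the retract $x_e=z$. This retract has the twin pair $ab$, so $S_z$ has $p$ elements, all of which occur on each of its lines. Therefore
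$$S_z=\pi_zS_0=S_0\pi_z.$$
So the group $G$ of prime order $p$ acts by conjugation on the set $S_0\setminus\{\Id\}$ of $p-1$ elements. Such an action is trivial. Hence every element of $S_0$ commutes with $G$ and so belongs to $G$. It follows that $S_z=G$ for all $z$. By Proposition~\ref{p:count}, $ab$ is a twin pair of $M$, a contradiction.\qed

\end{document}
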